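\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\textbf{Planar and Minor-Free Graphs\\ in Blowups of Pathwidth 3 Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $b$-blowup of a graph $H$ is the strong product $H\boxtimes K_b$. Clustered colouring asks when a graph is contained in a small blowup of a graph with small chromatic number. This paper studies the stronger requirement that $H$ has small pathwidth. We prove that every $n$-vertex graph excluding a fixed minor is contained in an $O(\sqrt n)$-blowup of a graph with pathwidth at most $3$. This answers a question of Distel et al., which was open even for planar graphs and with $3$ replaced by an arbitrary constant. The value $3$ is best possible: we construct planar graphs for which pathwidth $2$ requires blowups of order $\Omega(\sqrt{n\log n/\log\log n})$. The upper bound does not use the Graph Minor Structure Theorem. The same proof gives pathwidth $3$, with optimal blowup order $O(n^{1-1/d})$, for touching graphs of balls in $\mathbb R^d$.
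\end{abstract}

\section{Introduction}

The \emph{$b$-blowup} of a graph $H$ is the strong product $H\boxtimes K_b$, in which each vertex of $H$ becomes a clique of size $b$ and each edge becomes a complete bipartite graph. A graph is \emph{contained} in another if it is isomorphic to a subgraph of it. Blowups describe clustered colourings: $G$ has a $c$-colouring whose monochromatic components have at most $b$ vertices exactly when $G$ is contained in the $b$-blowup of a $c$-colourable graph.

When $c$ is small, $b$ must grow with $n:=|V(G)|$. Linial, Matou\v sek, Sheffet and Tardos~\cite{LMST} studied this growth in minor-closed classes; see \cite{DMNW,DHM} for recent progress. Campbell et al.~\cite{Campbell} studied it for strong products of bounded treewidth graphs, and closed by discussing what product structure can say about planar graphs in this regime. We consider the structural form of the problem, in which $H$ is required to be simple and not merely colourable. How simple can $H$ be if $b$ is to have the same order as the separators of $G$?

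For graphs excluding a fixed minor this order is $\sqrt n$, by the theorem of Alon, Seymour and Thomas~\cite{AST}. Illingworth, Scott and Wood~\cite{ISW} showed that every $n$-vertex $K_h$-minor-free graph is contained in an $O_h(\sqrt n)$-blowup of a graph with treewidth at most $h-2$. Distel et al.~\cite{DDE} reduced the treewidth to $4$, and to $2$ for planar graphs. Distel~\cite{Distel} then reduced $4$ to $3$.

Distel et al.~\cite{DDE} asked whether $H$ can be taken to have bounded \emph{pathwidth}, for planar graphs and for minor-free graphs in general. Two approximate answers are known. Dvo\v r\'ak and Wood~\cite{DW} obtained blowup order $O(\sqrt n)$ with treedepth, and hence pathwidth, $O(\log\log n)$. They also showed that grids require this treedepth. Distel, Dujmovi\'c, Joret, Micek, Morin and Wood~\cite{Fans} obtained blowup order $O(\sqrt n\log^2n)$ with $H$ a fan, which has pathwidth $2$. We answer the question and determine the optimal pathwidth.

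\subsection{Main results}

Our main theorem says that pathwidth $3$ suffices, whatever the excluded minor.

\begin{thm}\label{thm:main}
For every integer $h\geq3$, every $n$-vertex $K_h$-minor-free graph is contained in $H\boxtimes K_b$ for some graph $H$ with pathwidth at most $3$, where $b\leq h^{O(1)}\sqrt n$.
\end{thm}

The order $\sqrt n$ is necessary, since the $\sqrt n\times\sqrt n$ grid has treewidth $\sqrt n$. Theorem~\ref{thm:main} implies the treewidth $3$ theorem of \cite{Distel}. Unlike the earlier proofs that give an absolute bound on the width of $H$, ours does not use the Graph Minor Structure Theorem.

The pathwidth cannot be lowered, even for planar graphs. This contrasts with the treewidth $2$ result of \cite{DDE}.

\begin{thm}\label{thm:lower}
For infinitely many $n$ there is an $n$-vertex planar graph $G$ such that if $G$ is contained in $H\boxtimes K_b$ and $H$ has pathwidth at most $2$, then $b=\Omega(\sqrt{n\log n/\log\log n})$.
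\end{thm}

Together these theorems give a dichotomy in which the value $2$ never occurs.

\begin{cor}
For a proper minor-closed class $\mathcal G$, let $p$ be the least integer such that the $n$-vertex graphs in $\mathcal G$ are contained in $O(\sqrt n)$-blowups of graphs with pathwidth at most $p$. If $\mathcal G$ has bounded treewidth then $p\leq1$, and otherwise $p=3$.
\end{cor}

Indeed, graphs of bounded treewidth are contained in $O(\sqrt n)$-blowups of stars~\cite{DW}, and a minor-closed class of unbounded treewidth includes all planar graphs~\cite{RS}.

The method also applies to classes that are not minor-closed. A family of closed balls of positive radius has \emph{ply} at most $k$ if no point is interior to more than $k$ of them. So touching graphs of balls have ply $1$. A graph is \emph{$(g,k)$-planar} if it can be drawn in a surface of Euler genus at most $g$ with at most $k$ crossings on each edge, where no three edges cross at one point.

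\begin{thm}\label{thm:geometric}
Fix integers $d\geq2$, $k\geq1$ and $g\geq0$.
\begin{enumerate}
\item[(a)] The intersection graph of any $n$ balls in $\mathbb R^d$ with ply at most $k$ is contained in an $O(n^{1-1/d})$-blowup of a graph with pathwidth at most $3$.
\item[(b)] Every $n$-vertex $(g,k)$-planar graph is contained in an $O(\sqrt n)$-blowup of a graph with pathwidth at most $3$.
\end{enumerate}
\end{thm}

Part (a) strengthens the separator theorem of Miller, Teng, Thurston and Vavasis~\cite{MTTV} for fixed ply, and $d$-dimensional grids show that its exponent is optimal. For these graphs it answers the question of Dvo\v r\'ak and Wood~\cite{DW} of whether bounded treewidth can be achieved with blowups of separator order. For (b), the best absolute bound recorded in \cite{Fans} is treewidth at most $10^9$, due to \cite{DHSW}.

\subsection{Summary}

Section~\ref{sec:tools} collects definitions and tools, including the notion of a sweep. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:two}. Section~\ref{sec:three} shows that pathwidth $3$ suffices in every class with sweeps. Section~\ref{sec:classes} constructs sweeps, which completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:geometric}. Section~\ref{sec:path} ends with an open problem. Table~\ref{tab} compares the old and new bounds.

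\begin{table}[ht]
\centering
\caption{Blowup order needed for $n$-vertex planar graphs, and for $K_h$-minor-free graphs with $h\geq5$ fixed, when $H$ has pathwidth at most $p$.}\label{tab}
\medskip
\begin{tabular}{l|c|c}
\hline
 & previous bounds & this paper\\
\hline
$p=1$ & $\Theta(n^{2/3})$ \cite{LT,LMST} & \\
$p=2$ & $\Omega(\sqrt n)$, \ $O(\sqrt n\log^2n)$ \cite{Fans} & $\Omega(\sqrt{n\log n/\log\log n})$\\
fixed $p\geq3$ & $\Omega(\sqrt n)$, \ $O(\sqrt n\log^2n)$ \cite{Fans} & $\Theta(\sqrt n)$\\
\hline
\end{tabular}
\end{table}

\section{Definitions and tools}\label{sec:tools}

A \emph{path-decomposition} of a graph is a sequence of vertex sets, called \emph{bags}, such that each vertex lies in a non-empty interval of bags and each edge has both ends in some bag. The \emph{pathwidth} is the least $p$ for which there is a path-decomposition with bags of size at most $p+1$. A \emph{caterpillar} consists of a path, its \emph{spine}, together with leaves attached to the spine. Every graph with pathwidth at most $1$ is a spanning subgraph of a caterpillar.

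An \emph{$H$-partition} of $G$ is a partition $(V_x:x\in V(H))$ of $V(G)$, with empty parts allowed, such that every edge of $G$ lies within a part or joins parts that are adjacent in $H$. Then $G$ is contained in $H\boxtimes K_b$ if and only if $G$ has an $H$-partition whose parts have size at most $b$.

A \emph{layering} of $G$ is a function $f:V(G)\to\mathbb Z$ with $|f(u)-f(v)|\leq1$ for every edge $uv$. Its \emph{layers} are the sets $f^{-1}(i)$.

Let $d\geq2$, $\beta\in(0,1)$ and $\gamma\geq1$. A \emph{$(d,\beta,\gamma)$-sweep} of an $m$-vertex graph assigns to each vertex $v$ a non-empty closed interval $I_v\subseteq[0,1]$, possibly a single point, such that:
\begin{enumerate}
\item[(i)] $I_u\cap I_v\neq\emptyset$ for every edge $uv$;
\item[(ii)] at least $\beta m$ of the intervals contain $0$, and at least $\beta m$ contain $1$; and
\item[(iii)] $\sum_v|I_v|^d\leq\gamma^d$, where $|I_v|$ is the length of $I_v$.
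\end{enumerate}
A class \emph{has $d$-sweeps} if it is closed under taking induced subgraphs and, for some fixed $\beta$ and $\gamma$, each of its members has a $(d,\beta,\gamma)$-sweep. By H\"older's inequality, every sweep satisfies
\begin{equation}\label{eq:holder}
\sum_v|I_v|\leq\gamma m^{1-1/d}.
\end{equation}

Sweeps give separators, so the classical argument of Lipton and Tarjan~\cite{LT} applies.

\begin{lem}\label{lem:fragment}
In a class with $d$-sweeps, for every real $q\geq1$, every $m$-vertex graph has a set of $O(m/q^{1/d})$ vertices whose deletion leaves components with at most $q$ vertices.
\end{lem}

\begin{proof}
Consider a component with $t>q$ vertices and a sweep of it. By \eqref{eq:holder}, some point lies in at most $\gamma t^{1-1/d}$ intervals. Delete the corresponding vertices, and charge $\gamma t^{-1/d}$ to each of the $t$ vertices. By (i) and (ii), each resulting component has at most $(1-\beta)t$ vertices. Repeat until no component has more than $q$ vertices. The charges to one vertex grow geometrically, so they sum to at most $\gamma q^{-1/d}/(1-(1-\beta)^{1/d})$.
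\end{proof}

We use three results from the literature. The first is the edge-isoperimetric inequality of Bollob\'as and Leader.

\begin{lem}[\cite{BL}]\label{lem:iso}
If $C$ is a set of at most $a^2/4$ vertices in the $a\times a$ grid, then at least $2\sqrt{|C|}$ edges leave $C$.
\end{lem}

The second is the decomposition theorem of Klein, Plotkin and Rao, with the bound of Fakcharoenphol and Talwar. Distances are measured in the whole graph.

\begin{lem}[\cite{KPR,FT}]\label{lem:KPR}
For every $h$ there exists $\delta=\Omega(h^{-2})$ such that every connected $K_h$-minor-free graph with positive edge lengths has a random vertex-partition with the following properties. Vertices in the same part are at distance at most $\frac12$. Each vertex $v$ is \emph{padded} with probability at least $\frac12$, meaning that its part includes every vertex within distance $\delta$ of $v$.
\end{lem}

The third is due to Alon, Krivelevich and Sudakov.

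\begin{lem}[\cite{AKS}]\label{lem:AKS}
For every $\varepsilon>0$ there exists $C$ such that every graph with $r\geq Ch^2$ vertices and at least $\varepsilon\binom r2$ edges contains the graph obtained from $K_h$ by subdividing each edge once.
\end{lem}

\section{Pathwidth two}\label{sec:two}

This section proves Theorem~\ref{thm:lower}.

\subsection{The construction}

Fix an integer $k\geq10$ and let $U:=k^{10k}$. Take a rooted forest with levels $3,4,\dots,k+4$, in which the $k^3$ roots have level $3$ and each node of level less than $k+4$ has $k$ children. So there are $k^j$ nodes of level $j$. Each node $x$ of level $j$ has four \emph{bundles} of parallel line segments, called \emph{lines}, with the following sizes and weights. Leaves have no roof.
\[
\begin{array}{l|c|c|c}
\text{bundle}&\text{direction}&\text{number of lines}&\text{weight of each line}\\\hline
\text{roof }R_x&\text{horizontal}&U/k^{j}&k^{j}\\
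\text{post }P_x&\text{vertical}&U/k^{j}&k^{j-1}\\
\text{base }B_x&\text{horizontal}&U/k^{j-1}&k^{j-2}\\
\text{link }L_x&\text{vertical}&U/k^{j-1}&k^{j-3}
\end{array}
\]
Two bundles \emph{cross} if each line of one crosses each line of the other.

We draw the bundles of $x$ and its descendants in a rectangle, with $P_x$ reaching the top side and $L_x$ reaching the bottom side. Place the rectangles of the children of $x$ in a row. Draw $R_x$ above the row, and extend the posts of the children to cross it. Draw $B_x$ below the row, and extend the links of the children to cross it. Finally, extend $B_x$ to the left of everything drawn so far, and there draw $P_x$ and $L_x$ side by side, both crossing $B_x$. Thus the only crossing pairs are
\[(B_x,L_x),\qquad(B_x,P_x),\qquad(B_x,L_y),\qquad(R_x,P_y),\]
where $y$ is a child of $x$. Place the rectangles of the roots in a row.

Let $F$ be the plane graph whose vertices are the crossing points, and whose edges join consecutive crossing points on a line. Each edge inherits the weight of its line. Obtain $G$ from $F$ as follows. For each edge $uv$ of weight $w$, add $w$ new vertices adjacent to $u$ and $v$, called the \emph{midpoints} of $uv$. Then add a vertex $z$ adjacent to the lowest vertex of each line in the link of each root. The graph $G$ is planar.

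Let $n:=|V(G)|$. Then $n-1$ is at most twice the sum, over all crossing points, of the weights of the two lines through that point. If two bundles with $s$ and $s'$ lines and total weights $w$ and $w'$ cross, they contribute $sw'+s'w$ to this sum. For a node $x$ of level $j$, each of the four types of pair above contributes at most $2U^2/k^j$, after summing over $y$. Hence
\begin{equation}\label{eq:size}
n\leq1+16(k+2)U^2\leq20kU^2.
\end{equation}
In particular $k=\Omega(\log n/\log\log n)$ and $kU\geq\sqrt{kn/20}$. So Theorem~\ref{thm:lower} follows from the next lemma.

\subsection{The lower bound}

\begin{lem}\label{lem:lower}
If $G$ is contained in $H\boxtimes K_b$ and $H$ has pathwidth at most $2$, then $b>kU/1000$.
\end{lem}

\noindent\textbf{Proof overview:} The vertex $z$ uses up one unit of pathwidth. After deleting $O(b)$ vertices, most of $G$ is therefore laid out along a caterpillar, and each cut of its spine meets lines of total weight $O(b)$. We show that a random cut meets weight $\Omega(U)$ for each of $k$ levels on average. The deleted vertices may destroy the roofs and posts of a few levels. The bases and links have $k$ times as many lines, so they survive and hold the remaining levels together.

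\begin{proof}
Suppose that $b\leq kU/1000$. Fix an $H$-partition of $G$ with parts of size at most $b$, and a path-decomposition of $H$ with bags of size at most $3$. We identify each part with the corresponding vertex of $H$. Let $X$ be the union of the parts in the first and last bags that contain the part of $z$. Then $|X|\leq5b$. Let $G'$ be the union of the components of $G-X$ that contain a neighbour of $z$.

A part that meets $G'$ lies in neither of these two bags. If it contains a neighbour of $z$, then its interval of bags lies between them. Adjacent parts share a bag, so the same is true of every part that meets $G'$. Every bag in this range also contains the part of $z$. Hence the parts that meet $G'$ induce a graph with pathwidth at most $1$, which spans a caterpillar.

Let $S_1,S_2,\dots$ be the parts on the spine, in order. For $v\in V(G')$, let $f(v):=i$ if the part of $v$ is $S_i$ or a leaf attached to $S_i$. A line is \emph{dirty} if it meets $X$. There are at most $10b$ dirty lines. A line is \emph{cut at $i$} if it has an edge $uv$ in $G'$ with $f(u)\leq i<f(v)$.

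\begin{claim}\label{cl:cut}
For every $i$, the lines cut at $i$ have total weight at most $7b$.
\end{claim}

\begin{proof}
Every edge of $G'$ from $\{f\leq i\}$ to $\{f>i\}$ joins $S_i$ to $S_{i+1}$. If such an edge belongs to $F$, then each of its midpoints is in $X$ or is itself an end of such an edge. So all these midpoints lie in $X\cup S_i\cup S_{i+1}$.
\end{proof}

For each leaf $x$ of the forest, the crossing points of $B_x$ and $L_x$ form an $a\times a$ grid $\Gamma_x$, where $a:=U/k^{k+3}$. The vertices of these grids are called \emph{terminals}. Our choice of $U$ ensures that $13b^{3/2}\leq a^2/100$.

\begin{claim}\label{cl:terminal}
A uniformly random terminal lies in $G'$ with probability at least $99/100$. For each leaf $x$ and each $i$, at most $a^2/100$ vertices $v$ of $\Gamma_x$ lie in $G'$ and have $f(v)=i$.
\end{claim}

\begin{proof}
Choose a uniformly random root--leaf path, and a uniformly random line from the link and from the base of each of its nodes. The last two lines cross at a uniformly random terminal. The union of the chosen lines is connected and contains a neighbour of $z$. Each link or base line is chosen with probability $1/(kU)$. So some chosen line is dirty with probability at most $10b/(kU)\leq1/100$, which proves the first statement.

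If $f(v)=i$ and $v\notin S_i$, then the component of $\Gamma_x-(X\cup S_i)$ containing $v$ lies in a single part. Its vertex set $C$ has size at most $b$, so Lemma~\ref{lem:iso} gives at least $2|C|/\sqrt b$ grid edges from $C$ to $X\cup S_i$. There are at most $24b$ such edges in total. Hence at most $12b^{3/2}+b\leq a^2/100$ vertices of $\Gamma_x$ have value $i$.
\end{proof}

Let $x$ be a node of level $j\leq k+2$. A \emph{descent} from $x$ is the following random sequence of lines. Choose a uniformly random downward path $x,y_1,\dots,y_t$ to a leaf. Then independently choose one uniformly random line from each of
\[P_{y_1},\ B_{y_1},\ L_{y_2},\ B_{y_2},\ \dots,\ L_{y_t},\ B_{y_t}.\]
Consecutive lines cross. The last two cross at the \emph{end} of the descent, which is a uniformly random terminal below $x$.

For $j\in\{3,\dots,k+2\}$, \emph{experiment $j$} chooses a uniformly random node $x$ of level $j$. It then independently chooses a uniformly random line of $R_x$ and three descents from $x$, with ends $v_1,v_2,v_3$. The roof line and the lines of the first and third descents are said to be \emph{used}.

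By Claim~\ref{cl:terminal}, with probability at least $94/100$ the three ends lie in $G'$ and have distinct values. By symmetry, with probability at least $1/8$ they lie in $G'$ and satisfy
\[f(v_1)<f(v_2)<f(v_3).\]
The used lines contain a path from $v_1$ to $v_3$. So in this event, some used line is dirty or is cut at $f(v_2)$. We bound the probabilities of these two possibilities, summed over the $k$ experiments.

A given roof or post line can be used in only one experiment, and is used there with probability at most $2/U$. A given base or link line is used with probability at most $2/(kU)$ in each experiment. So dirty lines contribute at most $10b\cdot2/U=20b/U$.

In every experiment, $v_2$ is a uniformly random terminal. Fix a terminal $v$ in $G'$ and condition each experiment on $v_2=v$. This determines $x$, and does not otherwise affect the used lines. Consider a line of weight $w$ belonging to a node of level $i$.
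\begin{itemize}
\item A roof line is used only if $j=i$, and then with probability at most $w/U$.
\item A post line is used only if $j=i-1$, and then with probability at most $2w/U$.
\item A base or link line is used with probability at most $2k^{j-i}\cdot k^{i-1}/U=2k^{j-1}/U$. For a base line this requires $j\leq i-1$, and $w=k^{i-2}$. For a link line it requires $j\leq i-2$, and $w=k^{i-3}$.
\end{itemize}
In every case the sum over $j$ is at most $4w/U$. By Claim~\ref{cl:cut}, the lines cut at $f(v)$ contribute at most $28b/U$. Averaging over $v$ now gives
\[\frac k8\leq\frac{20b}U+\frac{28b}U\leq\frac{48k}{1000},\]
a contradiction.
\end{proof}

\section{Pathwidth three}\label{sec:three}

We now prove the general upper bound.

\begin{thm}\label{thm:general}
Let $d\geq2$. In a class with $d$-sweeps, every $n$-vertex graph is contained in an $O(n^{1-1/d})$-blowup of a graph with pathwidth at most $3$. For fixed $d$ and $\beta$, the implied constant is polynomial in $\gamma$.
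\end{thm}

\noindent\textbf{Proof overview:} The usual construction of a path-decomposition from separators treats one side of a separator and then the other, and keeps the separator in every bag meanwhile. Separators from different depths of the recursion are kept for very different lengths of time, which makes it hard to group them into a few parts. Instead, we replace each separator by many disjoint parallel separators, and move to the next one at every step. The current separators from all depths can then share one part. This needs as many parallel separators as there are steps. Condition (iii) supplies a small power of $n$ of them, which is enough to reach pieces that are polynomially smaller than $n$. Those pieces are handled by Lemma~\ref{lem:fragment}. A continuous analogue of moving a separator appears in the construction of sweepouts of Riemannian manifolds; see \cite{GL} for example.

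\medskip
Throughout this section, $G$ is an $n$-vertex graph in the class, and constants depend only on $d,\beta,\gamma$. Put
\[M_1:=n^{1-1/d},\qquad M_2:=n^{1-1/d^2},\qquad M_3:=n^{1-1/d^3}.\]
Since $d\geq2$, these satisfy
\begin{equation}\label{eq:M}
\frac{M_2}{M_1^{1/d}}=\frac{M_3}{M_2^{1/d}}=M_1,\qquad
\Big(\frac n{M_2}\Big)^d\leq M_1,\qquad
\frac n{M_3}\leq\frac{M_3}{M_2}.
\end{equation}
We aim for a layering in which layer $i$ has size $O(s_i)$, where
\[
s_i:=\begin{cases}
M_1&\text{if $i$ is odd},\\
M_2&\text{if }i\equiv2\pmod4,\\
M_3&\text{if }i\equiv0\pmod4.
\end{cases}
\]

\subsection{Parallel separators}

The odd layers in the next lemma are the parallel separators.

\begin{lem}\label{lem:parallel}
There is a constant $C$ with the following property. Let $R$ be an induced subgraph of $G$ with $m\geq M_3$ vertices, and let $\eta:=(m/n)^{1/4}$. Then $V(R)$ has a partition into sets $X,A,Z,B$, with no edge between $A$ and $B$, such that
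\[|X|\leq C(m/n)^{3/2}M_1,\qquad|A|,|B|\leq(1-\beta)m,\qquad|Z|\leq\eta M_3.\]
Moreover, for every integer $k$ with $2\leq k\leq n/M_3$, there is a layering $\rho$ of $R-X$ with values in $\{0,\dots,4k-4\}$ such that $\rho=0$ on $A$, $\rho=4k-4$ on $B$, and
\[|Z\cap\rho^{-1}(i)|\leq C\eta s_i\quad\text{for every }i.\]
\end{lem}

\begin{proof}
Take a sweep $(I_v)$ of $R$. Let
\[W:=\lceil3m/(\eta M_3)\rceil,\qquad J:=\lceil3M_3/M_2\rceil,\qquad N:=2WJ.\]
Then $N\leq32m/(\eta M_2)=32(m/n)^{3/4}n/M_2$. Let $X$ be the set of vertices $v$ with $|I_v|\geq1/(2N)$. By (iii) and \eqref{eq:M},
\[|X|\leq(2N\gamma)^d\leq(64\gamma)^d(m/n)^{3d/4}(n/M_2)^d\leq(64\gamma)^d(m/n)^{3/2}M_1.\]
From now on we consider only the intervals of vertices outside $X$.

For $\theta\in(0,1)$, mark the points $x_i:=(i+\theta)/N$ for $0\leq i<N$. An \emph{incidence} is a pair $(v,x_i)$ with $x_i\in I_v$. If $\theta$ is uniformly random, then by \eqref{eq:holder} the expected number of incidences is at most $N\gamma m^{1-1/d}\leq N\gamma\eta M_1$. Fix $\theta$ for which this bound holds.

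Call the $WJ$ segments $[x_{2j},x_{2j+1}]$ \emph{gates}. Divide them into $W$ groups of $J$ consecutive gates, and call the convex hull of each group a \emph{window}. Each interval $I_v$ meets at most one gate and at most one window. By Markov's inequality, applied twice, there is a window that meets at most $3m/W\leq\eta M_3$ intervals and whose marked points have at most $3N\gamma\eta M_1/W=6J\gamma\eta M_1$ incidences.

Let $A$, $Z$ and $B$ consist of the vertices whose intervals respectively lie to the left of, meet, and lie to the right of this window. By (i) there is no edge between $A$ and $B$. By (ii) we have $|A|,|B|\leq(1-\beta)m$.

A gate in this window is \emph{good} if it meets at most $3\eta M_3/J\leq\eta M_2$ intervals and its ends have at most $18\gamma\eta M_1$ incidences. Each condition fails for at most $J/3$ gates. So the number of good gates is at least $J/3\geq M_3/M_2\geq n/M_3$.

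Given $k$, select $k-1$ good gates, and let $E$ be the set of their $2k-2$ ends. Define
\[\rho(v):=2\,|\{x\in E:x<\min I_v\}|+|E\cap I_v|.\]
If $uv$ is an edge of $R-X$, then $I_u\cup I_v$ is an interval of length less than $1/N$, so it contains at most one point of $E$. Only that point can contribute differently to $\rho(u)$ and $\rho(v)$, and the difference is at most $1$. Thus $\rho$ is a layering, and it has the required values on $A$ and $B$.

The intervals of an odd layer all contain the same end of a good gate. The intervals of a layer $i\equiv2\pmod4$ all lie inside the same good gate. For the remaining layers, use $|Z|\leq\eta M_3$. So $C:=(64\gamma)^d$ suffices.
\end{proof}

\subsection{Combining layerings}

\begin{lem}\label{lem:layering}
There is a set $X$ of $O(M_1)$ vertices and a layering of $G-X$ in which layer $i$ has $O(s_i)$ vertices, for every $i$.
\end{lem}

\begin{proof}
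Let $C$ be as in Lemma~\ref{lem:parallel}, and put
\[\lambda:=1-\beta/2,\qquad C_1:=16C/\beta^2,\qquad C_2:=C/(1-\lambda^{1/4}).\]
We prove the following statement by induction on $m$. For every $m$-vertex induced subgraph $R$ of $G$, there is a set $X_R$, a positive integer $k$, and a layering $f$ of $R-X_R$ with values in $\{0,\dots,4k-4\}$, such that:
\begin{enumerate}
\item[(a)] $k\leq\max\{1,m/M_3-1\}$;
\item[(b)] $|X_R|\leq C_1(m/n)^{3/2}M_1$; and
\item[(c)] $|f^{-1}(i)|\leq C_2(m/n)^{1/4}s_i+e_i$ for every $i$, where $e_i:=4M_3/\beta$ if $4$ divides $i$, and $e_i:=0$ otherwise.
\end{enumerate}
The lemma is the case $R=G$.

If $m\leq4M_3/\beta$, take $X_R:=\emptyset$, $k:=1$ and $f:=0$. Now assume that $M_3<\beta m/4$. Let $X,A,Z,B$ be given by Lemma~\ref{lem:parallel}. Let $R_0:=R[A\cup Z]$ and $R_1:=R[Z\cup B]$, with $m_0$ and $m_1$ vertices respectively. Then
\[m_0,m_1\leq\lambda m\qquad\text{and}\qquad m_0+m_1\leq m+M_3.\]
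For $t\in\{0,1\}$, induction applied to $R_t$ gives $X_t$, $k_t$ and $f_t$. Let $X_R:=X\cup X_0\cup X_1$ and $k:=k_0+k_1$.

If $k_0,k_1\geq2$, then $k\leq(m_0+m_1)/M_3-2\leq m/M_3-1$. If exactly one of them equals $1$, then $k\leq\lambda m/M_3\leq m/M_3-2$. If both equal $1$, then $k=2\leq m/M_3-1$. This proves (a). Next,
\[m_0^{3/2}+m_1^{3/2}\leq(\lambda m)^{1/2}(m+M_3)\leq(1-\beta/4)(1+\beta/4)m^{3/2}.\]
Since $C+(1-\beta^2/16)C_1=C_1$, this proves (b).

By (a), Lemma~\ref{lem:parallel} provides a layering $\rho$ for this value of $k$. Add $4k_0$ to $f_1$, which does not affect (c). Now $f_0$ has values in $[0,4k_0-4]$, and $f_1$ has values in $[4k_0,4k-4]$. For $v\in V(R)\setminus X_R$, define
\[
f(v):=\begin{cases}
f_0(v)&\text{if }v\in A,\\
\operatorname{median}\big(f_0(v),\rho(v),f_1(v)\big)&\text{if }v\in Z,\\
f_1(v)&\text{if }v\in B.
\end{cases}
\]

We check that $f$ is a layering. Edges within $A$ or within $B$ are immediate. For edges within $Z$, note that changing each of three numbers by at most $1$ changes their median by at most $1$. Suppose that $u\in A$ is adjacent to $v\in Z$. Then $\rho(u)=0$ and $\rho(v)\leq1<f_1(v)$, so $f=\max\{f_0,\rho\}$ at both $u$ and $v$. Suppose that $u\in B$ is adjacent to $v\in Z$. Then $\rho(u)=4k-4$ and $\rho(v)\geq4k-5>f_0(v)$, so $f=\min\{f_1,\rho\}$ at both $u$ and $v$. In both cases $|f(u)-f(v)|\leq1$.

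Finally,
\[f^{-1}(i)\subseteq f_0^{-1}(i)\cup f_1^{-1}(i)\cup(Z\cap\rho^{-1}(i)).\]
The ranges of $f_0$ and $f_1$ are disjoint, so at least one of the first two sets is empty. Hence
\[|f^{-1}(i)|\leq(C_2\lambda^{1/4}+C)(m/n)^{1/4}s_i+e_i=C_2(m/n)^{1/4}s_i+e_i,\]
which proves (c).
\end{proof}

\subsection{The partition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $X$ and the layers $V_i$ be given by Lemma~\ref{lem:layering}. For each integer $j$, Lemma~\ref{lem:fragment} and \eqref{eq:M} provide the following sets, each of size $O(M_1)$:
\begin{itemize}
\item a set $Y_j\subseteq V_{4j}$ such that each component of $G[V_{4j}]-Y_j$ has at most $M_2$ vertices;
\item for each such component $Q$, a set $Y_Q\subseteq V(Q)$ such that each component of $Q-Y_Q$ has at most $M_1$ vertices; and
\item a set $Y_j'\subseteq V_{4j+2}$ such that each component of $G[V_{4j+2}]-Y_j'$ has at most $M_1$ vertices.
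\end{itemize}
Let $S_j:=V_{4j-1}\cup Y_j\cup V_{4j+1}\cup Y_j'$. Partition $V(G)$ into $X$, the sets $S_j$, the sets $Y_Q$, and the components in the last two items. Every part has size $O(M_1)$. Let $H$ be the graph on these parts in which two parts are adjacent if some edge of $G$ joins them.

For each $j$ in increasing order, over the finite range that covers the non-empty layers, list the following bags.
\begin{itemize}
\item For each component $Q$ of $G[V_{4j}]-Y_j$ in turn, list $\{X,S_j,Y_Q\}$, followed by $\{X,S_j,Y_Q,D\}$ for each component $D$ of $Q-Y_Q$.
\item Then list $\{X,S_j,S_{j+1}\}$, followed by $\{X,S_j,S_{j+1},D\}$ for each component $D$ of $G[V_{4j+2}]-Y_j'$.
\end{itemize}
Each part occupies an interval of this list. The neighbours of $Q$ lie in $X\cup S_j$. The neighbours of a component of $G[V_{4j+2}]-Y_j'$ lie in $X\cup S_j\cup S_{j+1}$. Also, $S_i$ and $S_j$ are adjacent only if $|i-j|=1$. So the list is a path-decomposition of $H$ with bags of size at most $4$. For fixed $d$ and $\beta$, all the constants used are polynomial in $\gamma$.
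\end{proof}

\section{Classes with sweeps}\label{sec:classes}

The sweeps in this section are extracted from known proofs of separator theorems.

\subsection{Excluded minors}

The next lemma is a special case of the results on spreading weights of Kelner, Lee, Price and Teng~\cite{KLPT}, which build on the flow method of Biswal, Lee and Rao~\cite{BLR}. We include a short proof along the same lines.

\begin{lem}\label{lem:spread}
Let $h\geq3$, and let $G$ be a connected $K_h$-minor-free graph with $m\geq8$ vertices. There are vertex weights $\ell(v)\geq0$ with $\sum_v\ell(v)^2\leq h^{O(1)}$ such that every set of more than $m/4$ vertices includes two distinct vertices between which every path has total weight at least $1$.
\end{lem}

\begin{proof}
Given a set $S$ of more than $m/4$ vertices and a path between each two distinct vertices of $S$, a uniformly random one of these paths is called a \emph{routing}. The \emph{load} of a random path $P$ is the vector $(\Pr[v\in P])_{v\in V(G)}$. Among all mixtures of routings, choose a random path $P$ whose load $p$ has minimum Euclidean norm. By convexity, $\langle p,q\rangle\geq\|p\|^2$ for the load $q$ of every routing.

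Let $\ell:=p/\|p\|^2$. Then every routing has expected weight at least $1$. Using minimum-weight paths shows that each $S$ includes a suitable pair. Since $\|\ell\|=1/\|p\|$, it remains to bound $\|p\|$ from below.

Any given pair of vertices forms the ends of $P$ with probability at most $64/m^2$. Call the pair \emph{popular} if this probability is at least $1/m^2$. The other pairs have total probability less than $\frac12$, so at least $m^2/128$ pairs are popular.

Let $r=O(h^2)$ be given by Lemma~\ref{lem:AKS} with $\varepsilon=1/128$. Choose vertices $x_1,\dots,x_r$ independently and uniformly. Let $\Gamma$ be the graph on $\{1,\dots,r\}$ in which $ij$ is an edge if $\{x_i,x_j\}$ is popular. For each edge $ij$, independently sample a path $P_{ij}$ distributed as $P$ conditioned on having ends $x_i$ and $x_j$. For every vertex $v$,
\[\Pr[ij\in E(\Gamma)\text{ and }v\in P_{ij}]=\sum_{e\text{ popular}}\frac2{m^2}\Pr[v\in P\mid P\text{ has ends }e]\leq2p(v).\]
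These events are independent for disjoint pairs of indices. So the probability that some two disjoint edges of $\Gamma$ have intersecting paths is at most $4r^4\|p\|^2$.

The expected edge density of $\Gamma$ is at least $1/64$. So with probability at least $1/128$ the density is at least $1/128$, in which case $\Gamma$ contains a once-subdivided $K_h$. Say its branch vertices are $1,\dots,h$. Let $Q_{ij}$ be the path sampled for the edge from $i$ to the vertex subdividing $ij$.

Suppose that disjoint edges of $\Gamma$ have disjoint paths. Then $Q_{ij}$ can meet $Q_{st}$ only if $s=i$ or $(s,t)=(j,i)$. For $i<j$, the path $Q_{ji}$ runs from $x_j$ to a vertex of $Q_{ij}$. Moreover $x_j\notin Q_{ij}$, since $x_j\in Q_{jt}$ for any $t\notin\{i,j\}$. Truncate $Q_{ji}$ just before it first meets $Q_{ij}$. The $h$ subgraphs $\bigcup_{j\neq i}Q_{ij}$ are now connected, disjoint and pairwise adjacent. This gives a $K_h$ minor, a contradiction. Hence $4r^4\|p\|^2\geq1/128$.
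\end{proof}

To \emph{clamp} an interval is to take its image under $x\mapsto\min\{1,\max\{0,x\}\}$. Intersecting intervals still intersect after clamping, and no length increases.

\begin{lem}\label{lem:minor}
For $h\geq3$, every $K_h$-minor-free graph has a $(2,\frac18,\gamma)$-sweep, where $\gamma\leq h^{O(1)}$.
\end{lem}

\begin{proof}
Let $m$ be the number of vertices. If $m<8$, let every interval be $[0,1]$. Otherwise, add bridges to make the graph connected, which creates no $K_h$ minor. Take $\ell$ from Lemma~\ref{lem:spread}, and add $m^{-1/2}$ to every weight to make it positive. Give each edge $uv$ length $\ell(u)+\ell(v)$. Then every set of diameter at most $\frac12$ has at most $m/4$ vertices.

By Lemma~\ref{lem:KPR}, there is a partition into sets of size at most $m/4$ with at least $m/2$ padded vertices. Greedily divide its parts into two groups, each including at least $m/8$ padded vertices. Let $A$ and $B$ be the sets of padded vertices in the two groups, so that $\dist(A,B)>\delta$. Obtain $I_v$ by clamping
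\[\Big[\frac{\dist(v,A)-\ell(v)}\delta,\ \frac{\dist(v,A)+\ell(v)}\delta\Big].\]
The triangle inequality gives (i). We have $0\in I_v$ for $v\in A$ and $1\in I_v$ for $v\in B$, which gives (ii). Finally, $\sum_v|I_v|^2\leq4\delta^{-2}\sum_v\ell(v)^2\leq h^{O(1)}$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:minor} and Theorem~\ref{thm:general}.

\subsection{Balls and drawings with crossings}

By Theorem~\ref{thm:general}, the next two lemmas imply Theorem~\ref{thm:geometric}. The first follows Har-Peled's proof~\cite{HP} of the separator theorem for balls.

\begin{lem}
Intersection graphs of balls in $\mathbb R^d$ with ply at most $k$ have $d$-sweeps.
\end{lem}

\begin{proof}
Let $\beta:=1/(9^d+1)$, and consider $m$ balls $D_v$. If $m\leq k/\beta$, let every interval be $[0,1]$. Otherwise, take a smallest ball that includes at least $\beta m$ of the centres, counted with multiplicity. Its radius is positive, since at most $k$ centres coincide. So we may assume that it is the unit ball about the origin. The concentric ball $D$ of radius $2$ is covered by $9^d$ balls of radius $\frac12$, each including fewer than $\beta m$ centres. Thus at least $\beta m$ centres lie outside $D$.

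Obtain $I_v$ by clamping $\{\|x\|-1:x\in D_v\}$. Then (i) and (ii) hold. Suppose that $I_v=[s,t]$ with $s<t$. On a ray from the origin through the centre of $D_v$, take the segment of points with norm in $[1+s,1+t]$. The ball having this segment as a diameter lies in $D_v\cap D$. These smaller balls have ply at most $k$, so comparing volumes gives $\sum_v(|I_v|/2)^d\leq2^dk$.
\end{proof}

\begin{lem}
The class of $(g,k)$-planar graphs has $2$-sweeps.
\end{lem}

\begin{proof}
These graphs have bounded degeneracy (see \cite{DEW}). So an $m$-vertex member $G$ has an orientation with out-degrees at most some $s=s(g,k)$. Replace each crossing by a new vertex. The resulting graph $G^+$ embeds in the surface, so it excludes a fixed complete minor. By Lemma~\ref{lem:minor}, it has a $(2,\frac18,\gamma)$-sweep $(I_x^+)$ with $\gamma$ depending only on $g$.

For $v\in V(G)$, let $Q_v$ consist of $v$ and the crossings on the edges leaving $v$. This set is connected in $G^+$, so $I_v:=\bigcup_{x\in Q_v}I_x^+$ is an interval. If $vw$ is an edge leaving $v$, then $Q_v$ includes a neighbour of $w$, which gives (i). Each $Q_v$ has at most $ks+1$ vertices, and each vertex of $G^+$ is in one or two of these sets. Hence (ii) holds with $\beta=1/(8(ks+1))$. By the Cauchy--Schwarz inequality, $\sum_v|I_v|^2\leq2(ks+1)\gamma^2$.
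\end{proof}

\section{Products with a path}\label{sec:path}

Every planar graph is contained in the strong product of a bounded treewidth graph and a path~\cite{DJMMUW}, and such products are a main subject of \cite{Campbell}. The $O(\sqrt n\log^2n)$ bound of \cite{Fans} holds for all of their $n$-vertex subgraphs. Our proof takes a different route, because the edge lengths in Lemma~\ref{lem:minor} are chosen afresh at each stage of the recursion. It therefore leaves the following question open. Is every $n$-vertex subgraph of the strong product of a bounded treewidth graph and a path contained in an $O(\sqrt n)$-blowup of a graph with bounded pathwidth?

{\small
\begin{thebibliography}{99}

\bibitem{AKS} N.~Alon, M.~Krivelevich and B.~Sudakov. Tur\'an numbers of bipartite graphs and related Ramsey-type questions. \emph{Combin. Probab. Comput.} 12:477--494, 2003.

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3:801--808, 1990.

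\bibitem{BLR} P.~Biswal, J.~R.~Lee and S.~Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. \emph{J. ACM} 57(3), 2010.

\bibitem{BL} B.~Bollob\'as and I.~Leader. Edge-isoperimetric inequalities in the grid. \emph{Combinatorica} 11:299--314, 1991.

\bibitem{Campbell} R.~Campbell, J.~P.~Gollin, K.~Hendrey, T.~Lesgourgues, B.~Mohar, Y.~Tamitegama, J.~Tan and D.~R.~Wood. Clustered colouring of graph products. arXiv:2407.21360, 2024.

\bibitem{Distel} M.~Distel. Graphs excluding a minor in blowups of treewidth 3 graphs. arXiv:2510.09063, 2025.

\bibitem{DDE} M.~Distel, V.~Dujmovi\'c, D.~Eppstein, R.~Hickingbotham, G.~Joret, P.~Micek, P.~Morin, M.~T.~Seweryn and D.~R.~Wood. Product structure extension of the Alon--Seymour--Thomas theorem. \emph{SIAM J. Discrete Math.} 38(3), 2024.

\bibitem{Fans} M.~Distel, V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin and D.~R.~Wood. Planar graphs in blowups of fans. \emph{Adv. Comb.} 2026:1. arXiv:2407.05936.

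\bibitem{DHSW} M.~Distel, R.~Hickingbotham, M.~T.~Seweryn and D.~R.~Wood. Powers of planar graphs, product structure, and blocking partitions. \emph{Innov. Graph Theory} 1, 2024.

\bibitem{DEW} V.~Dujmovi\'c, D.~Eppstein and D.~R.~Wood. Structure of graphs with locally restricted crossings. \emph{SIAM J. Discrete Math.} 31(2), 2017.

\bibitem{DHM} V.~Dujmovi\'c, H.~Houdrouge and P.~Morin. 3-colouring graphs excluding a fixed minor. arXiv:2607.02159, 2026.

\bibitem{DJMMUW} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt and D.~R.~Wood. Planar graphs have bounded queue-number. \emph{J. ACM} 67(4), 2020.

\bibitem{DMNW} V.~Dujmovi\'c, P.~Morin, S.~Norin and D.~R.~Wood. 3-colouring planar graphs. arXiv:2507.03163, 2025.

\bibitem{DW} Z.~Dvo\v r\'ak and D.~R.~Wood. Product structure of graph classes with strongly sublinear separators. arXiv:2208.10074, 2022.

\bibitem{FT} J.~Fakcharoenphol and K.~Talwar. An improved decomposition theorem for graphs excluding a fixed minor. In \emph{Proc. RANDOM--APPROX}, 36--46, 2003.

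\bibitem{GL} P.~Glynn-Adey and Y.~Liokumovich. Width, Ricci curvature, and minimal hypersurfaces. \emph{J. Differential Geom.} 105(1), 2017.

\bibitem{HP} S.~Har-Peled. A simple proof of the existence of a planar separator. arXiv:1105.0103, 2011.

\bibitem{ISW} F.~Illingworth, A.~Scott and D.~R.~Wood. Product structure of graphs with an excluded minor. arXiv:2104.06627.

\bibitem{KLPT} J.~A.~Kelner, J.~R.~Lee, G.~N.~Price and S.-H.~Teng. Metric uniformization and spectral bounds for graphs. \emph{Geom. Funct. Anal.} 21:1117--1143, 2011.

\bibitem{KPR} P.~Klein, S.~A.~Plotkin and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{Proc. 25th STOC}, 682--690, 1993.

\bibitem{LMST} N.~Linial, J.~Matou\v sek, O.~Sheffet and G.~Tardos. Graph colouring with no large monochromatic components. \emph{Combin. Probab. Comput.} 17:577--589, 2008.

\bibitem{LT} R.~J.~Lipton and R.~E.~Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9:615--627, 1980.

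\bibitem{MTTV} G.~L.~Miller, S.-H.~Teng, W.~Thurston and S.~A.~Vavasis. Separators for sphere-packings and nearest neighbor graphs. \emph{J. ACM} 44:1--29, 1997.

\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41:92--114, 1986.

\end{thebibliography}
}
\end{document}
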